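\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsubsection]{Remark}
\newtheorem{eg}[subsubsection]{Example}
\newtheoremstyle{para}{6pt}{6pt}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[subsubsection]{}
\newtheorem{ipp}[subsection]{}
\numberwithin{equation}{subsubsection}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
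\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rs}{\mathrm{rs}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ps}[1]{[\![#1]\!]}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\isomto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
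\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The product formula in every characteristic]{The product formula for the Hitchin fibration\\ in every characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouthier and \v{C}esnavi\v{c}ius proved that Ng\^o's product formula describes generically regular semisimple Hitchin fibers up to a universal homeomorphism when the characteristic does not divide the order of the Weyl group. We show that in every positive characteristic the formula is an isomorphism of fppf stacks if one keeps the nilpotents of the affine Springer fibers, and that in every characteristic its reduced version is a finite universal homeomorphism. The only hypothesis is that the generic centralizer be connected; it is automatic away from torsion primes and cannot be dropped. In characteristic $0$, we prove that the formula is an isomorphism exactly when the local symmetry groups have no unipotent part.
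\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{ipp}[The product formula and its nilpotents]\label{intro-main}
Let $X$ be a connected, proper, smooth curve over an algebraically closed field $k$ of characteristic $p\ge 0$, let $G$ be a reductive $X$-group with Weyl group $W$, and let $a$ be a $k$-point of the generically regular semisimple locus $\cA^\heartsuit$ of the Hitchin base. The product formula compares the Hitchin fiber $\cM_a$ with the affine Springer fibers $\cM_{a,v}$ at the points of a finite set $D\subset X$ away from which $a$ is regular semisimple. After taking into account the global and local symmetries $\cP_a$ and $\cP_{a,v}$, glueing gives two morphisms
\[
\textstyle \Phi\colon \prod_{v\in D}\cM_{a,v}\times^{\prod_{v\in D}\cP_{a,v}}\cP_a\to\cM_a,
\qquad
\Phi^\red\colon \prod_{v\in D}\cM^\red_{a,v}\times^{\prod_{v\in D}\cP^\red_{a,v}}\cP_a\to\cM_a.
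\]
The source of $\Phi$ is built from nonreduced ind-schemes, whereas that of $\Phi^\red$ is an algebraic stack.

Following work of Laumon \cite{Lau06} for $\GL_n$, Ng\^o proved that $\Phi^\red$ is a homeomorphism for anisotropic $a$, see \cite[Th\'eor\`eme 4.6]{Ngo06} and \cite[Proposition 4.15.1]{Ngo10}. Bouthier and \v{C}esnavi\v{c}ius \cite[Theorem 4.3.8]{BC22} showed that it is a universal homeomorphism over all of $\cA^\heartsuit$, provided that $G$ is quasi-split, the twisting line bundle is a square, and $p\nmid\#W$. They also proved that it is finite if, in addition, $a$ is anisotropic and $k=\overline{\mathbb{F}}_p$. To our knowledge, theirs is the strongest form of the formula in the literature; analogues for other fibrations appear in \cite{Wan24}, \cite{Fon26}, and \cite{HL26}.

These results leave open what happens for small $p$, and whether the formula recovers the stack $\cM_a$ itself. We answer both questions. We allow any $G$, any line bundle, and any $p$, and only require that the centralizers of the Higgs fields be connected away from $D$ (see \S\ref{intro-torsion}).
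\begin{enumerate}[label=(\arabic*)]
\item If $p>0$, then $\Phi$ is an \emph{isomorphism} of fppf stacks (Theorem \ref{thm-hitchin}).
\item For every $p$, the morphism $\Phi^\red$ is a \emph{finite} universal homeomorphism (Theorem \ref{thm-hitchin}).
\item If $p\nmid\#W$, then $\Phi^\red$ is an isomorphism if and only if the identity component of each $\cP_{a,v}^\red$ is a torus. If $p=0$, then the same criterion decides whether $\Phi$ is an isomorphism (Theorem \ref{thm-criterion}).
\end{enumerate}
For $\GL_n$, the criterion says that the spectral curve has at worst nodes. Thus, a cusp prevents $\Phi$ from being an isomorphism in characteristic $0$, but does not do so in any positive characteristic. Together, (1) and (3) determine in all characteristics when $\Phi$ is an isomorphism. We do not determine when $\Phi^\red$ is an isomorphism if $p\mid\#W$.
\end{ipp}

\begin{ipp}[Torsors under wildly ramified tori over $R\ls{t}$]
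As in \cite{BC22}, the surjectivity of $\Phi$ is governed by $H^1(R\ls{t},T)$ for a $k\ls{t}$-torus $T$ and a variable $k$-algebra $R$. By \cite[Theorem 3.2.4]{BC22}, this group vanishes for tame $T$ and seminormal, strictly Henselian $R$. For wild $T$ that statement is false, but Theorem \ref{thm-local} shows that it becomes true for perfect $R$. We prove this by expressing part of the cohomology as the cokernel of a homomorphism of smooth $k$-groups, in the spirit of Serre's geometric local class field theory \cite{Ser61}, and by treating the rest with Gabber's formula for $\Pic(R\ls{t})$. For perfect $R$, triviality locally in the $v$-topology is known even for reductive groups by work of Ansch\"utz \cite{Ans22}, but (1) requires the flat topology and arbitrary $R$.

The contrast between the characteristics has a simple source. The group $H^1(R\ls{t},T)$ depends only on $R^\red$, and for $p>0$ one can make $R^\red$ perfect by \emph{flat} extensions of $R$. In characteristic $0$, a norm argument shows that flat covers achieve no more than \'etale ones. The sheaf $\underline{\mathrm{Ext}}^1(\mathbb{G}_a,\mathbb{G}_m)$ is known to behave in the same way by work of Gabber and Rosengarten, see \cite[Section 2.2]{Ros23} and \cite{RR25}, and we borrow the norm argument from there.
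\end{ipp}

\begin{ipp}[The criterion for an isomorphism]
The finite map $\Phi^\red$ is unramified exactly when the nonreduced directions of each $\cP_{a,v}$ are nowhere tangent to $\cM^\red_{a,v}$. In the toric case we rule out such tangency by a determinant computation modeled on Tate's definition of residues \cite{Tat68}. For the converse, we attach to a unipotent direction of $\cP^\red_{a,v}$ a $1$-cocycle on the arc group of $G$, which would be a coboundary if $\Phi^\red$ were an isomorphism. These cocycles are of the type studied by Fishel--Grojnowski--Teleman \cite{FGT08}. We prove the required nonvanishing directly, using the integrality of jet schemes of fibers of the Chevalley map.
\end{ipp}

\begin{ipp}[Torsion primes]\label{intro-torsion}
Centralizers of semisimple elements of $\Lie(G)$ are connected unless $p$ is a torsion prime for $G$. In particular, our hypothesis is vacuous for $\GL_n$. At torsion primes, the regular centralizer used to define $\cP_a$ is not supplied by \cite{BC22}, and we construct a substitute in Lemma \ref{lem-symmetry}. If the generic centralizer is disconnected, then the product formula can fail, as we show for $\PGL_2$ in Example \ref{eg-pgl}. Theorem \ref{thm-leaves} gives what remains true on all of $\cA^\heartsuit$: the Hitchin fiber is partitioned into closed subsets, each of which is the image of a finite product formula morphism.
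\end{ipp}

\begin{ipp}[Notation and conventions]\label{conv}
We keep $k$ and $p$ as above, set $\cO:=k\ps{t}$ and $K:=k\ls{t}$, and let $R$ denote a commutative $k$-algebra. The condition $p\nmid \#W$ includes the case $p=0$. Torsors, stacks, and cohomology refer to the fppf topology unless we say otherwise, and $\bB H$ is the classifying stack of a group $H$. A \emph{model} of a torus is a flat, affine group scheme of finite type that extends it.

A ring is \emph{seminormal} if it is reduced and every solution of $b^3=c^2$ has the form $(b,c)=(x^2,x^3)$. We call $R$ \emph{absolutely weakly normal} if it is seminormal when $p=0$ and perfect when $p>0$. Perfect rings are seminormal: take $x=(b^ic^j)^{1/p}$ with $2i+3j=p$.

For a smooth, affine $\cO$-group $H$ with augmentation ideal $\mathfrak{a}$ and an $n\ge1$, the \emph{congruence group} $H_n:=\Spec(\cO[H][t^{-n}\mathfrak{a}])$ is smooth, has the same generic fiber as $H$, and has a vector group as its special fiber. Moreover, $H_n(R\ps{t})$ is the kernel of $H(R\ps{t})\to H(R[t]/(t^n))$.
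\end{ipp}

\section{Torsors under arbitrary tori over $R\ls{t}$}

This section contains the local results needed for the product formula. In \S\ref{sec-springer}, we check that reduced affine Springer fibers are schemes in the generality that we need. In \S\ref{sec-vanishing}, we use this to trivialize torsors over $R\ls{t}$ locally on $R$.

\subsection{Affine Springer fibers with toral stabilizers}\label{sec-springer}

The following is a version of a theorem of Kazhdan--Lusztig \cite[\S\S2--3]{KL88}. We give a proof because we allow wild ramification and nonsmooth groups.

\begin{pp}[The functor $\Gr(\cY)$]\label{pp-local}
Let $G$ be a flat, affine $\cO$-group of finite type that acts on an affine $\cO$-scheme $Y$ of finite type, and set $\cY:=[Y/G]$. Let $\epsilon\in\cY(K)$ be such that $T:=\Aut(\epsilon)$ is a torus and $\bB T\to\cY_K$ is an isomorphism. We let $\Gr(\cY)(R)$ be the set of isomorphism classes of pairs consisting of a $y\in\cY(R\ps{t})$ and an isomorphism $y\simeq\epsilon$ over $R\ls{t}$. Such pairs have no nontrivial automorphisms. For a model $J$ of $T$, the functor $\Gr_J:=\Gr(\bB J)$ is the affine Grassmannian of $J$.
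\end{pp}

\begin{prop}\label{prop-KL}
The functor $\Gr(\cY)$ is an ind-scheme of ind-finite type. Its reduction $\Gr(\cY)^\red$ is a separated $k$-scheme that is locally of finite type, and $\Gr(\cY)^\red\to\Gr(\cY)$ is representable by surjective closed immersions. If $G$ is reductive, then the irreducible components of $\Gr(\cY)^\red$ are projective.
\end{prop}

In particular, $\Gr_J^\red$ is a smooth, commutative $k$-group scheme.

\begin{proof}
By \cite[Proposition 1.3]{PR08}, there is a closed embedding $G\subset\GL_n$ with $\GL_n/G$ quasi-affine. If $G$ is reductive, and hence constant, we may take $\GL_n/G$ affine. By replacing $Y$ with $\GL_n\times^GY$, we assume that $G=\GL_n$, where now $Y$ is quasi-affine, and is affine in the reductive case. We lift $\epsilon$ to a $y\in Y(K)$, so that $Y_K=\GL_n/T$ and
\[
\Gr(\cY)=\{g\in\Gr_{\GL_n}\mid g^{-1}y\in Y(R\ps{t})\}.
\]
Embed $Y$ as an open in an affine $\cO$-scheme $\overline{Y}$ of finite type. Lying in $\overline{Y}(R\ps{t})$ is a closed condition, and then lying in $Y$ modulo $t$ is an open one. Thus, $\Gr(\cY)\to\Gr_{\GL_n}$ is an immersion, which is closed in the reductive case.

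Let $\Sigma$ be the set of $g\in\GL_n(K)$ with $g^{-1}y\in Y(\cO)$. Let $L/K$ be a finite Galois extension that splits $T$, with group $\Gamma$, and let $X_*$ be the cocharacter lattice of $T_L$. We claim that
\begin{equation}\label{eq-bounded}
\textstyle\Sigma\subset\bigcup_{\lambda\in X_*^\Gamma}\lambda(t)\,\Omega\quad\text{for some bounded }\Omega\subset\GL_n(K).
\end{equation}
Here a set of points of an affine variety is bounded if every regular function is bounded on it. For instance, $Y(\cO)$ is bounded in the affine variety $Y_K$.

Choose a Borel subgroup $B=N\rtimes(T_1\times T_L)$ of $\GL_{n,L}$, with $N$ unipotent and $T_1$ a split torus. For $g\in\Sigma$, the Iwasawa decomposition gives $g^{-1}=\kappa b\tau^{-1}$ with $\kappa\in\GL_n(\cO_L)$, $b\in(NT_1)(L)$, and $\tau\in T(L)$. The points $by=\kappa^{-1}g^{-1}y$ are bounded and $NT_1\cong B/T_L\to Y_L$ is a closed immersion, so the $b$ are bounded. Hence $g=\tau c$ with $c$ bounded, and $\tau^{-1}\sigma(\tau)=c\,\sigma(c)^{-1}$ is bounded for $\sigma\in\Gamma$. The valuation map $\nu\colon T(L)\to X_*\otimes\mathbb{Q}$, normalized by $\nu(\lambda(t))=\lambda$, is $\Gamma$-equivariant and detects boundedness. Thus, $\nu(\tau)$ is at a bounded distance from its $\Gamma$-average, and so from $X_*^\Gamma$. This proves \eqref{eq-bounded}.

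Let $Z\subset\Gr_{\GL_n}$ be a projective closed subscheme that contains the image of $\Omega$. A bounded subset of $\GL_n(K)$ contains only finitely many $\lambda(t)$, so each closed subscheme of finite type of $\Gr_{\GL_n}$ meets only finitely many $\lambda(t)Z$. Consequently, the reduced union $Z_\infty$ of the $\lambda(t)Z$ is a separated scheme that is locally of finite type, and $Z_\infty\to\Gr_{\GL_n}$ is representable by closed immersions. By \eqref{eq-bounded}, the scheme $\Gr(\cY)\cap Z_\infty$ contains all the $k$-points of $\Gr(\cY)$, so its reduction is $\Gr(\cY)^\red$. Each of its irreducible components lies in some $\lambda(t)Z$, and is closed there in the reductive case. All the assertions follow.
\end{proof}

\subsection{Local triviality of torsors}\label{sec-vanishing}

We build on the following description of the split case.

\begin{pp}[Line bundles over $R\ls{t}$]\label{pp-pic}
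By a theorem of Gabber \cite[Theorem 3.1.7]{BC22}, functorially in $R$,
\begin{equation}\label{eq-gabber}
\Pic(R[t^{-1}])\oplus H^1_{\text{\'et}}(R,\mathbb{Z})\isomto\Pic(R\ls{t}).
\end{equation}
In particular, $R\mapsto\Pic(R\ls{t})$ commutes with filtered direct limits. By \cite[Theorem 1]{Swa80}, we have $\Pic(R[t^{-1}])=\Pic(R)$ for seminormal $R$. Thus, $\Pic(R\ls{t})=0$ if $R$ is also strictly Henselian local.
\end{pp}

\begin{thm}\label{thm-local}
For any $K$-torus $T$, set $F_T(R):=H^1(R\ls{t},T)$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{L-a} The functor $F_T$ commutes with filtered direct limits, and $F_T(R)\isomto F_T(R^\red)$.
\item\label{L-b} If $R$ is strictly Henselian local and $R^\red$ is absolutely weakly normal, then $F_T(R)=0$.
\item\label{L-c} Every class in $F_T(R)$ dies in $F_T(R')$ for some $R$-algebra $R'$ such that $\Spec(R')\to\Spec(R)$ is surjective and universally open. If $p>0$, then one may choose $R'$ to be an fppf cover.
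\item\label{L-d} If $p=0$, then a class that dies over an fppf cover of $R$ also dies over an \'etale cover of $R$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $L\simeq k\ls{s}$ be a finite Galois extension of $K$ that splits $T$, and set $Q:=\Res_{L/K}(T_L)$ and $T':=Q/T$. Since $R\ls{t}\otimes_KL=R\ls{s}$, we have $F_Q(R)\cong\Pic(R\ls{s})^{\dim T}$. There is an exact sequence
\begin{equation}\label{eq-les}
0\to C(R)\to F_T(R)\to F_Q(R)\to F_{T'}(R),\qquad C(R):=\Coker\bigl(Q(R\ls{t})\to T'(R\ls{t})\bigr).
\end{equation}
We first describe $C$ geometrically. Let $\cQ\to\cT'$ be the map of connected N\'eron models. In formal coordinates along the identity sections, it has the form $x\mapsto Mx+(\text{terms of degree}\ge2)$, with coefficients in $\cO$. Since $Q\to T'$ is smooth, $MM'=t^e\cdot\mathrm{id}$ for some $e\ge0$ and some matrix $M'$ over $\cO$. The point $x=t^{e+1}M'z$ maps to $t^{2e+1}(z+t\,u(z))$, where the coefficients of the power series $u$ lie in $\cO$ and tend to $0$. By successive approximation, $z\mapsto z+t\,u(z)$ is bijective on $R\ps{t}^{\dim T'}$. Hence, for $n:=2e+1$ and every $R$, the image of $Q(R\ls{t})$ contains $\cT'_n(R\ps{t})$.

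Torsors over $R\ps{t}$ under the congruence groups $\cQ_n$ and $\cT'_n$ are trivial, because they are smooth and are trivial modulo $t$. Thus, $\Gr_{\cQ_n}(R)=Q(R\ls{t})/\cQ_n(R\ps{t})$, and likewise for $\cT'_n$. We obtain
\begin{equation}\label{eq-coker}
C(R)=\Coker\bigl(\Gr_{\cQ_n}(R)\to\Gr_{\cT'_n}(R)\bigr).
\end{equation}

\ref{L-a} By \eqref{eq-coker} and \S\ref{pp-pic}, both $C$ and $F_Q$ commute with filtered direct limits. By \eqref{eq-les}, the map $\varinjlim F_T(R_i)\to F_T(\varinjlim R_i)$ is therefore injective. This also applies to $T'$, so the five lemma gives bijectivity. For a nilpotent ideal $I\subset R$, the surjection $R\ls{t}\to(R/I)\ls{t}$ has a nilpotent kernel, so $F_T(R)\isomto F_T(R/I)$ because $T$ is smooth. Finally, $R^\red$ is the filtered direct limit of these $R/I$.

\ref{L-b} By \ref{L-a}, we may assume that $R$ is reduced, so that $F_Q(R)=0$ by \S\ref{pp-pic}. It suffices to show that
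\begin{equation}\label{eq-Czero}
C(R)=0\quad\text{if $R$ is reduced, strictly Henselian local, and, when $p>0$, perfect.}
\end{equation}
By Proposition \ref{prop-KL}, the groups $H:=\Gr_{\cQ_n}^\red$ and $H':=\Gr_{\cT'_n}^\red$ are smooth $k$-schemes, and $C(R)$ is the cokernel of $H(R)\to H'(R)$. For an algebraically closed field $k'\supset k$, we have $H^1(k'\ls{t},T)=0$ by \cite[Chapter X, \S7]{Ser79}. Hence $H\to H'$ is surjective. Some component of $H$ then dominates $H'^0$, so by translation $H^0\to H'^0$ is a surjection of algebraic groups. Let $N$ be its kernel. The map $H^0\to H^0/N^\red$ is smooth and surjective, so it is surjective on $R$-points. The map $H^0/N^\red\to H'^0$ is an isomorphism if $p=0$ and is an isomorphism on perfections if $p>0$, so it is bijective on $R$-points. Since $H'(R)=H'(k)\cdot H'^0(R)$, this proves \eqref{eq-Czero}.

\ref{L-c} We call an algebra over a $k$-algebra $A$ \emph{elementary} if it has the form
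\[
A[x]/(x^p-b)\quad\text{if }p>0,\qquad A[x]/(x^2-b,\,x^3-c)\ \text{ with $b^3-c^2$ nilpotent}\quad\text{if }p=0.
\]
It induces a finite universal homeomorphism on spectra, and it is finite free if $p>0$. Let $A_0$ be the strict Henselization of $R$ at a prime, let $A_{i+1}$ be the tensor product of all the elementary $A_i$-algebras, and set $A_\infty:=\varinjlim A_i$. Then $A_\infty$ is strictly Henselian local and $A_\infty^\red$ is absolutely weakly normal. By \ref{L-b}, our class dies over $A_\infty$. By repeated use of \ref{L-a}, it dies over a finite tower of elementary algebras over $A_0$, and then over such a tower over an affine \'etale neighborhood of the prime. Finitely many of these neighborhoods cover $\Spec(R)$, and we let $R'$ be the product of the tops of their towers.

\ref{L-d} By \ref{L-a}, we may assume that $R$ is reduced and strictly Henselian local, and need to show that the class vanishes. The fppf cover may be refined by a finite free $R$-algebra $R'$ of some rank $d>0$. By \eqref{eq-Czero}, we have $F_T(R)\subset\Pic(R\ls{s})^{\dim T}$. The map $R\ls{s}\to R'\ls{s}$ is finite free of rank $d$, so the norm of line bundles shows that $d$ kills our class. However, $\Pic(R\ls{s})$ has no torsion of order invertible in $R$ by \cite[Example 3.2.3]{BC22}.
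\end{proof}

\begin{rem}
For $p>0$, seminormality does not suffice in \ref{L-b}. Let $T$ be the norm one torus of a Galois extension $k\ls{s}/K$ of degree $p$, and let $R$ be an imperfect, separably closed field. Then $F_T(R)$ is the cokernel of the norm $R\ls{s}^\times\to R\ls{t}^\times$. It is nonzero because the constant term of the norm of an element of $R\ps{s}^\times$ is a $p$-th power.
\end{rem}

\section{The product formula in every characteristic}

In \S\ref{sec-gerbes}, we prove the product formula for sections of a quotient stack that is generically the classifying stack of a torus. In \S\ref{sec-hitchin}, we specialize to Hitchin fibers.

\subsection{Stacks that are generically gerbes under tori}\label{sec-gerbes}

The following setting isolates the properties of Hitchin fibers that we use. Its extra generality is needed at torsion primes.

\begin{pp}[The setup]\label{pp-setup}
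Let $X$ be a connected, proper, smooth $k$-curve, let $U\subset X$ be a dense open, and set $D:=X\setminus U$. For $v\in D$, let $t_v$ be a local parameter. Let $G$ be a flat, affine $X$-group of finite type that acts on an affine $X$-scheme $Y$ of finite type, and set $\cY:=[Y/G]$. We fix an $\epsilon\in\cY(U)$ and assume that
\begin{equation}\label{eq-hyp}
T:=\Aut(\epsilon)\text{ is a $U$-torus and }\bB T\isomto\cY_U.
\end{equation}
A \emph{symmetry group} of $\cY$ is a model $J$ of $T$ over $X$ together with a homomorphism from $J\times_X\cY$ to the inertia of $\cY$ that extends the canonical isomorphism over $U$. Concretely, this is a map $\phi\colon J\times_XY\to G$ that satisfies
\begin{equation}\label{eq-phi}
\phi(jj',y)=\phi(j,y)\phi(j',y),\qquad\phi(j,y)\,y=y,\qquad\phi(j,gy)=g\,\phi(j,y)\,g^{-1}.
\end{equation}
It allows us to twist an object $y$ of $\cY$ by a $J$-torsor $\cF$, and we denote the twist by $\cF*y$.
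\end{pp}

\begin{lem}\label{lem-symmetry}
The stack $\cY$ has a smooth symmetry group.
\end{lem}

\begin{proof}
Let $\cT$ be the connected N\'eron model of $T$ over $X$. We show that it suffices to pass to a deep enough congruence group at each $v\in D$. We work over an affine neighborhood of $v$ in which $D$ is cut out by $t:=t_v$, and write $Y=\Spec(A)$. Let $\overline{A}$ be the quotient of $A$ by its $t$-power torsion, and choose $m$ so that $t^m$ kills this torsion. Then $A=\overline{A}\times_{\overline{A}/t^m}A/t^m$, and this persists after tensoring with any flat algebra.

Over $U$ we have the canonical map $\phi$, which satisfies $\phi(1,y)=1$. Choose finitely many algebra generators of the coordinate ring of $G$ in its augmentation ideal. Their pullbacks along $\phi$ lie in $t^{-c}\mathfrak{a}\otimes\overline{A}$ for some $c$, where $\mathfrak{a}$ is the augmentation ideal of $\cT$. Hence, for $n\ge c+m$, the map $\phi$ extends to $\cT_n\times\Spec(\overline{A})$, and the extension equals $1$ modulo $t^m$. We glue it with the map $1$ on $\cT_n\times\Spec(A/t^m)$ to get $\phi\colon\cT_n\times Y\to G$. The identities \eqref{eq-phi} hold after inverting $t$ and modulo $t^m$. Since $A\to A[\frac1t]\times A/t^m$ is injective and $\cT_n$ and $G$ are flat, they hold everywhere.
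\end{proof}

\begin{pp}[The product formula morphisms]\label{pp-morphisms}
Fix any symmetry group $J$. The stacks
\[
\cM\colon R\mapsto\cY(X_R)\qquad\text{and}\qquad\cP\colon R\mapsto(\bB J)(X_R)
\]
are algebraic and locally of finite type over $k$ by \cite[Corollary 9.2 (ii)]{HR19}. For $v\in D$, let $\cM_v$ and $\cP_v$ be the ind-schemes $\Gr(\cY)$ and $\Gr_J$ of \S\ref{pp-local} formed over $k\ps{t_v}$. Set $\cM_D:=\prod_{v\in D}\cM_v$ and $\cP_D:=\prod_{v\in D}\cP_v$. Beauville--Laszlo glueing holds for $\cY$ and $\bB J$ by \cite[Lemma 2.2.11 (b), Proposition 2.2.12]{BC22}. It identifies $\cM_D(R)$ with the set of $m\in\cM(R)$ equipped with an isomorphism $m\simeq\epsilon$ over $U_R$, and likewise for $\cP_D$. The group $\cP_D$ acts on $\cM_D$ by twisting.

The prestack quotient $\sQ$ of $\cM_D\times\cP$ by the antidiagonal action of $\cP_D$ is described as follows. The objects of $\sQ(R)$ are the pairs $(m,\cF)\in\cM_D(R)\times\cP(R)$. An isomorphism $\alpha\colon\cF|_{U_R}\to\cF'|_{U_R}$ trivializes $\cF\otimes\cF'^{-1}$ over $U_R$, so it defines a $g(\alpha)\in\cP_D(R)$. The morphisms $(m,\cF)\to(m',\cF')$ are those $\alpha$ with $g(\alpha)m=m'$. We define $\sQ^\red\subset\sQ$ by requiring that $m\in\cM_D^\red(R)$ and $g(\alpha)\in\cP_D^\red(R)$. By stackification, the functor $(m,\cF)\mapsto\cF*m$ gives
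\[
\Phi\colon\cM_D\times^{\cP_D}\cP\to\cM\qquad\text{and}\qquad\Phi^\red\colon\cX:=\cM_D^\red\times^{\cP_D^\red}\cP\to\cM.
\]
The map $\cM_D^\red\times\cP\to\cX$ is a torsor under $\cP_D^\red$, which is smooth by Proposition \ref{prop-KL}. Hence $\cX$ is an algebraic stack that is locally of finite type over $k$ (see \cite[Tag 06DC]{SP}), and $\cX(R)=\sQ^\red(R)$ for strictly Henselian local $R$.
\end{pp}

For $y\in\cM(R)$, we let $\cE_y:=\Isom(\epsilon,y)$ be the $T$-torsor over $U_R$ supplied by \eqref{eq-hyp}. The next lemma is the glueing argument of \cite{Ngo06} and \cite[\S4.3]{BC22}.

\begin{lem}\label{lem-glue}
The functor $\sQ(R)\to\cM(R)$ is fully faithful. Its essential image consists of those $y$ for which $\cE_y$ extends to a $J$-torsor over $X_R$. If $\cE_y$ is trivialized over each $R\ls{t_v}$ and $m\in\cM_D(R)$ is given by the restrictions of $y$ to the $R\ps{t_v}$ with these trivializations, then $y\simeq\cF*m$ for some $\cF$.
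\end{lem}

\begin{proof}
By \eqref{eq-hyp}, the isomorphisms $\cF*m\to\cF'*m'$ over $U_R$ correspond to the $\alpha\colon\cF|_{U_R}\isomto\cF'|_{U_R}$. Such an isomorphism has at most one extension to $X_R$, and twisting by $\cF'^{-1}$ shows that it has one exactly when $g(\alpha)m=m'$. If $y=\cF*m$, then $\cF$ extends $\cE_y$. Conversely, if $\cF$ extends $\cE_y$, then $\cF^{-1}*y$ is identified with $\epsilon$ over $U_R$, so it is a point of $\cM_D$. For the last assertion, we obtain $\cF$ by glueing $\cE_y$ to the trivial $J$-torsors over the $R\ps{t_v}$ along the given trivializations.
\end{proof}

\begin{thm}\label{thm-general}
In the setting of \S\ref{pp-setup}, let $J$ be any symmetry group of $\cY$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{G-a} If $p>0$, then $\Phi$ is an isomorphism.
\item\label{G-b} For every $p$, the morphism $\Phi^\red$ is a finite universal homeomorphism, so it is representable by schemes. It is an equivalence on $R$-points for every absolutely weakly normal, strictly Henselian, local $R$.
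\end{enumerate}
\end{thm}

\begin{proof}
\ref{G-a} By Lemma \ref{lem-glue}, the map $\Phi$ is fully faithful. For $y\in\cM(R)$, Theorem \ref{thm-local}~\ref{L-c} gives an fppf cover $R\to R'$ such that $\cE_y$ is trivial over each $R'\ls{t_v}$. By Lemma \ref{lem-glue}, the object $y_{R'}$ comes from $\sQ(R')$. A fully faithful, locally essentially surjective map of stacks is an isomorphism.

\ref{G-b} For reduced $R$, we have $\sQ^\red(R)=\sQ(R)$. Thus, the assertion about $R$-points follows from Lemma \ref{lem-glue} and Theorem \ref{thm-local}~\ref{L-b}.

For any $R$ and objects $x,x'$ of $\sQ^\red(R)$ with images $y,y'$ in $\cM(R)$, Lemma \ref{lem-glue} identifies the map $\Isom_{\cX}(x,x')\to\Isom_{\cM}(y,y')$ with the base change of $\cP_D^\red\to\cP_D$ along $\alpha\mapsto g(\alpha)$. By Proposition \ref{prop-KL}, the diagonal of $\Phi^\red$ is therefore a surjective closed immersion. Hence $\Phi^\red$ is representable by algebraic spaces, separated, and universally injective. It is also locally of finite type.

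Fix a $y\in\cM(R)$ and consider the base change $f\colon\cX_y\to\Spec(R)$ of $\Phi^\red$. By Theorem \ref{thm-local}~\ref{L-c}, there is a universally open surjection $\Spec(R')\to\Spec(R)$ such that $\cE_y$ is trivial over each $R'\ls{t_v}$, and we may replace $R'$ by its reduction. By Lemma \ref{lem-glue}, this surjection factors through $f$. Since $f$ is universally injective, the map $\Spec(R')\to\cX_y$ is surjective. Thus, after any base change, the image of an open of $\cX_y$ is the image of an open of $\Spec(R')$, so it is open. We conclude that $f$ is a universal homeomorphism. It is then proper and quasi-finite, so it is finite.
\end{proof}

\begin{rem}
Part \ref{G-a} says that $\cM_D\times\cP\to\cM$ is an fppf torsor under the ind-group $\cP_D$. In particular, for $p>0$ the source of $\Phi$ is an algebraic stack, and it does not depend on $D$, $J$, or $\epsilon$.
\end{rem}

\subsection{Hitchin fibers}\label{sec-hitchin}

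We now verify \eqref{eq-hyp} for Hitchin fibers and then describe what happens when it fails.

\begin{pp}[The Hitchin fibration in an arbitrary characteristic]\label{pp-hitchin}
Let $G$ be a reductive $X$-group with Lie algebra $\fg$, let $\sL$ be a line bundle on $X$, and let $\chi\colon\fg_\sL\to\fc_\sL:=\fg_\sL/\!\!/G$ be the adjoint quotient of $\fg_\sL:=\fg\otimes\sL$. For a section $a$ of $\fc_\sL\to X$, set $Y_a:=\chi^{-1}(a)$ and $\cY_a:=[Y_a/G]$. The \emph{Hitchin fiber} $\cM_a$ is the stack of sections of $\cY_a$. We assume that it is nonempty and fix any $\epsilon\in\cM_a(k)$, for instance, a Kostant--Hitchin section when one is available.

A geometric point $x$ of $\fg$ is \emph{regular semisimple} (respectively, \emph{strongly regular}) if it is semisimple and $C_G(x)^0$ (respectively, $C_G(x)$) is a torus. Such points exist only if $G$ is root-smooth in the sense of \cite[\S4.1.1]{BC22}. Otherwise, which can only happen for $p=2$ in type $C$, the locus $\cA^\heartsuit$ is empty. We therefore assume that $G$ is root-smooth.

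\'Etale locally on $X$, the bundle $\sL$ is trivial and $G$ is constant, with a maximal torus $S$ whose Lie algebra we call $\fs$. By \cite[Proposition 4.1.8, Theorem 4.1.10, Corollary 4.1.18]{BC22}, we then have $\fc=\fs/W$, the regular semisimple locus $\fg^\rs$ is the preimage of $\fc^\rs:=\fs^\rs/W$, and
\begin{equation}\label{eq-Wtorsor}
G/S\times\fs^\rs\to\fg^\rs,\quad(g,x)\mapsto\Ad(g)x,\quad\text{is a $W$-torsor.}
\end{equation}
The strongly regular locus $\fs^\str\subset\fs^\rs$ is the open on which $W$ acts freely, so it is a $W$-torsor over an open $\fc^\str\subset\fc^\rs$. By \eqref{eq-Wtorsor}, we have $\fg\times_\fc\fs^\str\cong G/S\times\fs^\str$, so $[\fg/G]$ is \'etale locally $\bB S$ over $\fc^\str$. Consequently, $(\cY_a,\epsilon)$ satisfies \eqref{eq-hyp} for every dense open $U\subset a^{-1}(\fc^\str_\sL)$.

Suppose that $p$ is not a torsion prime for the root datum of $G$ in the sense of \cite[\S4.1.12]{BC22}, as holds if $p\nmid\#W$. Then $\fc^\str=\fc^\rs$ by \cite[Theorem 3.14]{Ste75}. Moreover, the regular centralizer $J_a$ of \cite[Theorem 4.2.8, Remark 4.2.10]{BC22} is a symmetry group of $\cY_a$. With $J=J_a$, the objects of \S\ref{pp-morphisms} are the usual $\cP_a$, $\cM_{a,v}$, and $\cP_{a,v}$. We keep this notation for other $J$ as well.
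\end{pp}

\begin{thm}\label{thm-hitchin}
Let $G$ be a reductive $X$-group, let $\sL$ be a line bundle on $X$, and let $a$ be a section of $\fc_\sL$ that is strongly regular away from a finite set $D\subset X$. Fix an $\epsilon\in\cM_a(k)$ and a symmetry group $J$ of $\cY_a$, which always exists. If $p$ is not a torsion prime, then $a$ may be any point of $\cA^\heartsuit$ and $J$ may be the regular centralizer $J_a$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $p>0$, then
\[
\textstyle\Phi\colon\prod_{v\in D}\cM_{a,v}\times^{\prod_{v\in D}\cP_{a,v}}\cP_a\isomto\cM_a.
\]
\item For every $p$, the morphism
\[
\textstyle\Phi^\red\colon\prod_{v\in D}\cM^\red_{a,v}\times^{\prod_{v\in D}\cP^\red_{a,v}}\cP_a\to\cM_a
\]
is a finite universal homeomorphism, and it is an equivalence on $R$-points for every absolutely weakly normal, strictly Henselian, local $R$.
\end{enumerate}
\end{thm}

\begin{proof}
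By \S\ref{pp-hitchin}, this is a special case of Lemma \ref{lem-symmetry} and Theorem \ref{thm-general}.
\end{proof}

\begin{pp}[Disconnected generic centralizers]\label{pp-leaves}
Now let $p$ and $a\in\cA^\heartsuit(k)$ be arbitrary, and let $U\subset a^{-1}(\fc_\sL^\rs)$ be a dense open with complement $D$. For $\epsilon\in\cM_a(k)$, the fiberwise identity component $T_\epsilon$ of $\Aut(\epsilon|_U)$ is a $U$-torus by \eqref{eq-Wtorsor}. The \emph{leaf} of $\epsilon$ consists of those $y\in\cM_a(k)$ for which $y|_U$ is a twist of $\epsilon|_U$ by a $T_\epsilon$-torsor. Such a twist identifies $T_y$ with $T_\epsilon$, so the leaves partition $\cM_a(k)$. The affine Springer fibers $\cM_{a,v}\subset\Gr_G$ of $\epsilon$ are defined by the same formula as in \S\ref{pp-local}.
\end{pp}

\begin{thm}\label{thm-leaves}
In the setting of \S\ref{pp-leaves}, for every $\epsilon\in\cM_a(k)$ there is a smooth model $J$ of $T_\epsilon$ over $X$ for which glueing and twisting define a finite morphism
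\[
\textstyle\prod_{v\in D}\cM^\red_{a,v}\times^{\prod_{v\in D}\cP^\red_{v}}\cP\to\cM_a
\]
whose image on $k$-points is the leaf of $\epsilon$. In particular, the leaves are closed.
\end{thm}

\begin{proof}
The object $\epsilon|_U$ is a $G$-torsor $E$ with an equivariant map $E\to Y_a$. The induced map $E/T_\epsilon\to Y_a|_U$ is finite, as one checks \'etale locally using \eqref{eq-Wtorsor}. Let $Y'$ be the normalization of $Y_a$ in $E/T_\epsilon$. It is finite over $Y_a$, and it carries a $G$-action because normalization commutes with smooth base change. The stack $\cY':=[Y'/G]$ satisfies \eqref{eq-hyp}, so Lemma \ref{lem-symmetry} gives $J$ and Theorem \ref{thm-general}~\ref{G-b} applies. The affine Springer fibers of $\cY'$ and $\cY_a$ are closed in $\Gr_G$ and have the same $k$-points by the valuative criterion, so they have the same reductions.

It remains to show that the stack $\cM'$ of sections of $\cY'$ is finite over $\cM_a$, with the leaf as its image. The fiber of $\cM'$ over an $R$-point of $\cM_a$ is the functor of sections of a finite, finitely presented $X_R$-scheme. Since $X$ is projective, this functor is an affine $R$-scheme of finite type. It satisfies the valuative criterion of properness: for a discrete valuation ring $V$ over $k$, the scheme $X_V$ is normal, so rational sections of finite $X_V$-schemes extend. Thus, $\cM'\to\cM_a$ is finite. For the same reason, a $y\in\cM_a(k)$ lifts to $\cM'$ if and only if $y|_U$ lifts to $\cY'_U=\bB T_\epsilon$.
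\end{proof}

\begin{eg}\label{eg-pgl}
Strong regularity cannot be omitted from Theorem \ref{thm-hitchin}. Let $p=2$ and $G=\PGL_2$, let $X=\mathbb{P}^1$ with coordinate $x$, and let $\sL=\cO_X(\infty)$. Then $\fg=\mathfrak{gl}_2/k$ and $\chi$ is the trace. For $c\in k$, the matrix $\left(\begin{smallmatrix}0&cx\\1&1\end{smallmatrix}\right)$ defines a Higgs bundle $\epsilon_c$ over $a=1$, which is regular semisimple on $U=\mathbb{A}^1$. The torus $T_{\epsilon_c}$ is the twist of $\mathbb{G}_m$ by the double cover $y^2+y=cx$. These covers are pairwise nonisomorphic, even generically. Thus, the connected family $(\epsilon_c)_{c\in k}$ meets infinitely many leaves, and no choice of $\epsilon$ and $D$ makes the product formula morphism surjective.
\end{eg}

\section{When the reduced product formula is an isomorphism}

From now on we assume that $p\nmid\#W$ and take $J=J_a$, which is smooth by \cite[Proposition 4.2.11]{BC22}. In \S\ref{sec-residues}, we prove local forms of the two implications of our criterion. In \S\ref{sec-criterion}, we combine them.

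\subsection{Residues on affine Springer fibers}\label{sec-residues}

Both implications rest on the residue pairing between the Lie algebra of the centralizer and its loop group.

\begin{pp}[The local setup]\label{pp-tame}
In this subsection, $G$ is a reductive $k$-group of rank $r$, with a maximal torus $S$ and $\fs:=\Lie(S)$. Since $p$ is zero or very good for $G$, there is a nondegenerate, invariant, symmetric bilinear form $(\,,)$ on $\fg$, see \cite[Proposition 2.5.12]{Let05}. Write $\chi=(\chi_1,\dots,\chi_r)\colon\fg\to\fc\simeq\mathbb{A}^r$, and let $\nabla\chi_i\colon\fg\to\fg$ be the gradients, which are $G$-equivariant. By \cite[Propositions 4.2.6 and 4.2.11]{BC22}, the map $\chi$ is smooth on the regular locus, this locus meets each fiber in a single orbit, and regular elements have smooth centralizers. Hence, for regular $x$, the $\nabla\chi_i(x)$ form a basis of $\Lie(C_G(x))$.

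Fix a $\gamma\in\fg(\cO)$ that is regular semisimple over $K$. Set $a:=\chi(\gamma)$ and $T:=C_{G_K}(\gamma)$, let $\ft\subset\fg(K)$ be the Lie algebra of $T$, and let $\cM_\gamma\subset\Gr_G$ be the affine Springer fiber. Since the nonregular locus of $\fg$ has codimension at least $2$, the basis above extends to a basis of the pullback to $\fg$ of the Lie algebra of the regular centralizer. Thus,
\begin{equation}\label{eq-j}
\textstyle\fj:=\Lie(J_a)=\bigoplus_{i=1}^r\cO\cdot\nabla\chi_i(\gamma)\subset\ft.
\end{equation}
The Galois group $\Gamma$ of the splitting field $L$ of $T$ embeds into $W$, so $L=k\ls{s}$ with $s^e=t$ and $e$ invertible in $k$. We choose a $c\in G(L)$ with $c^{-1}T_Lc=S_L$, and write $\tau^\flat:=c^{-1}\tau c$ and $\eta^\flat:=\Ad(c^{-1})\eta$. This identifies $T(R\ls{t})$ with $S(R\ls{s})^\Gamma$ and $\ft$ with $\fs\ls{s}^\Gamma$, where $\Gamma$ acts on $S$ through $W$. We set
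\[
T^+(R):=\Ker\bigl(S(R\ps{s})\to S(R)\bigr)^\Gamma\qquad\text{and}\qquad\ft^+:=(s\,\fs\ps{s})^\Gamma.
\]
Since $e$ is invertible, $T^+$ is an inverse limit of smooth, connected, unipotent groups, and its Lie algebra is $\ft^+$.

For $\tau\in T(R\ls{t})$, we have
\[
d\tau\,\tau^{-1}=\Ad(c)\bigl(d\tau^\flat\,(\tau^\flat)^{-1}\bigr)+(1-\Ad(\tau))(dc\,c^{-1}),
\]
where $d$ is the derivative in the loop variable. Every $\eta\in\ft$ is fixed by $\Ad(\tau)$. Hence, for every invariant symmetric bilinear form $b$ on $\fg$,
\begin{equation}\label{eq-res}
\res_t b(\eta,d\tau\,\tau^{-1})=\tfrac1e\res_s b\bigl(\eta^\flat,d\tau^\flat\,(\tau^\flat)^{-1}\bigr).
\end{equation}
If $R$ is reduced, then, by \cite[Lemma 3.1.6]{BC22}, Zariski locally on $R$ we have
\begin{equation}\label{eq-units}
\tau^\flat\in\lambda(s)\,S(R\ps{s})\quad\text{for some }\lambda\in X_*(S).
\end{equation}
\end{pp}

\begin{lem}\label{lem-toric}
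The Lie algebra of $\Gr_{J_a}^\red$ is the image of $\fs\ps{s}^\Gamma$ in $\Lie(\Gr_{J_a})=\ft/\fj$. Moreover,
\[
(\Gr_{J_a}^\red)^0\text{ is a torus}\quad\Longleftrightarrow\quad T^+(k)\subset J_a(\cO)\quad\Longleftrightarrow\quad\ft^+\subset\fj.
\]
\end{lem}

\begin{proof}
Since $J_a$ is smooth, $\Gr_{J_a}(R)=T(R\ls{t})/J_a(R\ps{t})$ for strictly Henselian local $R$, which gives $\Lie(\Gr_{J_a})=\ft/\fj$. The group scheme $H:=(S^\Gamma)^0\times T^+$ is reduced and connected, with Lie algebra $\fs\ps{s}^\Gamma$, so it maps to $\Pi:=(\Gr_{J_a}^\red)^0$. Let $R$ be the strict Henselization of $\Pi$ at $1$. The tautological $R$-point lifts to a $\tau\in T(R\ls{t})$ that specializes to $1$, and $\tau\in H(R)$ by \eqref{eq-units}. Thus, $H\to\Pi$ is surjective, and also surjective on Lie algebras. It follows that $\Pi$ is the product of a torus and a smooth, connected, unipotent group. The latter is the image of $T^+$, and its Lie algebra is the image of $\ft^+$. The equivalences follow.
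\end{proof}

We write $k[\delta]$ for the ring of dual numbers.

\begin{prop}\label{prop-transversal}
Suppose that $T^+(k)\subset J_a(\cO)$. If $m\in\cM_\gamma(k)$ and $\xi\in\ft$ are such that $(1+\delta\xi)m$ lies in $\cM_\gamma^\red(k[\delta])$, then $\xi^\flat\in\fs\ps{s}$.
\end{prop}

\begin{proof}
By conjugating $\gamma$, we may assume that $m$ is the base point of $\Gr_G$. Let $V$ be a representation of $G$. A point $z$ of $\Gr_G$ determines a lattice $\Lambda_z$ in $V\ls{t}$, and we set $\Lambda:=\Lambda_m=V\ps{t}$. Let $Z$ be the reduced union of the irreducible components of $\cM_\gamma^\red$ through $m$. It is a neighborhood of $m$ in $\cM_\gamma^\red$, and it is connected and projective by Proposition \ref{prop-KL}. For large $N$, the quotients $\Lambda_z/t^N\Lambda$ form a vector bundle on $Z$. Every $\tau\in T^+(k)$ acts on this bundle because $\tau\in J_a(\cO)$. The determinant of this action is a regular function on $Z$, so it is constant.

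We compute its derivative along $(1+\delta\xi)m$. Let $\pi_+$ and $\pi_-$ be the projections of $V\ls{t}$ onto $\Lambda$ and $t^{-1}V[t^{-1}]$. The lattice $(1+\delta\xi)\Lambda[\delta]$ consists of the $x+\delta\pi_-\xi x$ with $x\in\Lambda[\delta]$. The map $\pi_+$ identifies it with $\Lambda[\delta]$ and transforms the action of $\tau$ into $\tau+\delta\pi_+\tau\pi_-\xi$. Write $\tau=\sum_{n\ge0}A_nt^n$ and $\xi\tau^{-1}=\sum_nB_nt^n$ in $\mathrm{End}(V)\ls{t}$. The diagonal block of $\pi_+\tau\pi_-\xi\tau^{-1}$ on $Vt^i$ is $\sum_{n>i}A_nB_{-n}$. Since $\xi$ commutes with $\tau$, the constancy of the determinant gives
\[
\textstyle0=\tr\bigl(\pi_+\tau\pi_-\xi\tau^{-1}\mid\Lambda/t^N\Lambda\bigr)=\sum_{n\ge1}n\tr(A_nB_{-n})=\res_t b_V(\xi,d\tau\,\tau^{-1}),
\]
where $b_V$ is the trace form of $V$.

For $\lambda\in X_*(S)$ and $u\in k$, we apply this to the $\tau$ for which $\tau^\flat$ is the product of the $\Gamma$-conjugates of $\lambda(1-us)$. Write $\xi^\flat=\sum_n\xi_ns^n$, and let $\dot\lambda\in\fs$ be the derivative of $\lambda$. By \eqref{eq-res} and the $\Gamma$-invariance of $\xi^\flat$, we get $\sum_{n\ge1}u^n\,b_V(\xi_{-n},\dot\lambda)=0$. As $u$ and $\lambda$ are arbitrary, each $\xi_{-n}$ with $n\ge1$ lies in the kernel of $b_V|_\fs$ for every $V$.

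It remains to see that these forms have no common kernel. This is clear if $G$ is a torus, so we assume that it is not, and then $p\neq2$. For $\mu\in X^*(S)$, the sum $\sum_{w\in W}e^{w\mu}$ is a virtual character of $G$, so the $W$-average of $d\mu\otimes d\mu$ lies in the span of the $b_V|_\fs$. The $d\mu\otimes d\mu$ span all the symmetric forms on $\fs$. Hence the $b_V|_\fs$ span all the $W$-invariant ones, including the nondegenerate restriction of $(\,,)$.
\end{proof}

For the converse we need the following lemma. In characteristic $0$ it goes back to Musta\c{t}\u{a} and Eisenbud--Frenkel \cite{Mus01}. We deduce it from a theorem of Bouthier--Kazhdan--Varshavsky \cite[\S3]{BKV22}: if $p\nmid\#W$, then the Chevalley map from the Lie algebra of an Iwahori subgroup to the arc space of $\fc$ is flat.

\begin{lem}\label{lem-jets}
Let $F$ be the fiber over a $k$-point of the map induced by $\chi$ on the schemes of $n$-jets. Then $F$ is an integral complete intersection of codimension $(n+1)r$, and the jets $x_0+\dots+x_nt^n$ with $x_0$ regular are dense in $F$.
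\end{lem}

\begin{proof}
Each component of $F$ has dimension at least $d:=(n+1)(\dim G-r)$. The locus where $x_0$ is regular is an iterated affine space bundle over a regular orbit, so it is smooth and irreducible of dimension $d$. Let $\widetilde{F}$ parametrize pairs consisting of an $x\in F$ and a Borel subgroup whose Lie algebra contains $x_0$. The flatness recalled above descends to $n$-jets, so the fibers of $\widetilde{F}\to G/B$ have dimension $d-\dim(G/B)$. Hence $\dim\widetilde{F}=d$. By \cite[Proposition 4.2.3]{BC22}, the fibers of $\widetilde{F}\to F$ have positive dimension where $x_0$ is not regular, so that locus has dimension less than $d$. Thus, $F$ is an irreducible, generically smooth complete intersection, and so it is reduced.
\end{proof}

Let $\Spec(A_a)$ represent the functor $R\mapsto\{x\in\fg(R\ps{t})\mid\chi(x)=a\}$. By Lemma \ref{lem-jets}, the ring $A_a$ is a filtered direct limit of domains, so it is reduced.

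\begin{prop}\label{prop-obstruction}
Suppose that there are an \'etale cover $A_a\to A'$ and a $g\in G(A'\ls{t})$ such that $\Ad(g^{-1})\gamma$ is the universal element $x$. Then $\ft^+\subset\fj$.
\end{prop}

\begin{proof}
Suppose not. Since $\ft^+$ is an $\cO$-module, it contains an $\eta\notin\fj$ with $t\eta\in\fj$. By \eqref{eq-j},
\[
\textstyle\eta=\sum_if_i\nabla\chi_i(\gamma)\quad\text{with }f_i\in c_it^{-1}+\cO\text{ and the }c_i\in k\text{ not all zero.}
\]

\emph{Step 1: a function on arcs.} For $g_1\in G(R\ls{t})$, set $h(g_1):=\res_t(\eta,dg_1\,g_1^{-1})\in R$. For $\tau\in T(R\ls{t})$, we have $h(\tau g_1)=h(g_1)+h(\tau)$. If $R$ is reduced, then $h(\tau)=0$ by \eqref{eq-res} and \eqref{eq-units}, because $\eta^\flat$ vanishes at $s=0$. Thus, over reduced rings, $h(g_1)$ depends only on $\Ad(g_1^{-1})\gamma$. Applying this over $A'\otimes_{A_a}A'$, we find that $h(g)$ descends to a function $\psi\in A_a$. Applying it over $R\otimes_{A_a}A'$, we find that $\psi(\Ad(g_1^{-1})\gamma)=h(g_1)$ whenever $R$ is reduced and $\Ad(g_1^{-1})\gamma\in\fg(R\ps{t})$.

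Let $\kappa$ be the universal point of the arc group $L^+G$, and let $\kappa_1$ be the constant term of $\frac{d\kappa}{dt}\kappa^{-1}$. We have $\Ad(g^{-1})\eta=\sum_if_i\nabla\chi_i(x)$ and $h(g\kappa)-h(g)=\res_t(\Ad(g^{-1})\eta,d\kappa\,\kappa^{-1})$. The ring $A'\otimes_kk[L^+G]$ is reduced, so, writing $x=\sum_nx_nt^n$, we obtain
\begin{equation}\label{eq-cocycle}
\textstyle\psi(\Ad(\kappa^{-1})x)-\psi(x)=\sum_ic_i\,(\nabla\chi_i(x_0),\kappa_1)\quad\text{in }A_a\otimes_kk[L^+G].
\end{equation}

\emph{Step 2: reduction to weight one.} Loop rotation grades the coordinate rings of the arc spaces of $\fg$ and $G$ by nonnegative weights, compatibly with the adjoint action. The coordinates of $x_n$ have weight $n$, and the right side of \eqref{eq-cocycle} has weight $1$. The ring $A_a$ inherits an increasing filtration. It is cut out by the coefficients of the $\chi_i(x)-a_i$. Their top weight parts are the coefficients of the $\chi_i(x)-a_i(0)$, which form a Koszul regular sequence by Lemma \ref{lem-jets}. Therefore $\mathrm{gr}(A_a)=A_{a(0)}$, the coordinate ring of the arc space of $Y_0:=\chi^{-1}(a(0))$.

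Let $w\ge1$ be minimal such that $\psi$ lies in the $w$-th step of the filtration, and let $\overline{\psi}\in A_{a(0)}$ be its image in weight $w$. Suppose that $w\ge2$. Then $\overline{\psi}\ne0$, and $\overline{\psi}$ is $L^+G$-invariant by \eqref{eq-cocycle}. It vanishes on constant arcs because its weight is positive. The orbit map from $G$ onto the regular locus of $Y_0$ is smooth, so every arc in this locus is $G(\cO)$-conjugate to a constant one, and every jet in this locus lifts to an arc. Thus, a polynomial in $x_0,\dots,x_n$ that represents $\overline{\psi}$ vanishes on the regular $n$-jets of $Y_0$. By Lemma \ref{lem-jets}, this forces $\overline{\psi}=0$, a contradiction. Hence $w=1$, and $\overline{\psi}$ satisfies \eqref{eq-cocycle} over $A_{a(0)}$.

\emph{Step 3: weight one.} By taking constant $\kappa$, we see that $\overline{\psi}$ is $G$-invariant. The weight $1$ part of $A_{a(0)}$ sits in a $G$-equivariant exact sequence
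\[
0\to k[Y_0]^{\oplus r}\xrightarrow{(\nabla\chi_i)}k[Y_0]\otimes\fg\xrightarrow{\omega\,\mapsto\,(\omega(x_0),\,x_1)}(A_{a(0)})_1\to0.
\]
We have $H^i(G,k[\fg])=0$ for $i>0$: this is clear for $p=0$, and for good $p>0$ the module $k[\fg]$ has a good filtration, see \cite[4.4]{AJ84} and \cite[II.4.13, II.4.22]{Jan03}. The Koszul resolution of $k[Y_0]$ then gives $H^1(G,k[Y_0])=0$. Therefore $\overline{\psi}=(\omega(x_0),x_1)$ for a $G$-equivariant map $\omega\colon Y_0\to\fg$.

Fix a regular $x_0\in Y_0(k)$. The element $\omega(x_0)$ is fixed by $C_G(x_0)$, whose Lie algebra contains $x_0$, so $[\omega(x_0),x_0]=0$. For $\zeta\in\fg$, we evaluate \eqref{eq-cocycle} at the constant arc $x_0$ and a $\kappa\equiv1+t\zeta\bmod t^2$ to get
\[
\textstyle\sum_ic_i\,(\nabla\chi_i(x_0),\zeta)=(\omega(x_0),[x_0,\zeta])=([\omega(x_0),x_0],\zeta)=0.
\]
This contradicts the linear independence of the $\nabla\chi_i(x_0)$.
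\end{proof}

\subsection{The criterion}\label{sec-criterion}

We return to the setting of Theorem \ref{thm-hitchin}, with $p\nmid\#W$, $J=J_a$, $U=X\setminus D$, and $T=J_a|_U$. At each $v\in D$, the group $G$, the bundle $\sL$, and the torsor underlying $\epsilon$ are constant over $k\ps{t_v}$, so \S\ref{sec-residues} applies. To use Proposition \ref{prop-obstruction}, we need to globalize local torsors.

\begin{lem}\label{lem-globalize}
Let $R$ be strictly Henselian local and let $v\in D$. Every $T$-torsor over $R\ls{t_v}$ comes from a $T$-torsor over $U_R$ that is trivial over $R\ls{t_{v'}}$ for all $v'\in D\setminus\{v\}$.
\end{lem}

\begin{proof}
Let $\widetilde{U}\to U$ be the minimal Galois cover that splits $T$, with smooth compactification $\widetilde{X}$, and choose a $w\in\widetilde{X}$ above $v$. The local field at $w$ is the splitting field of $T$ over $k\ls{t_v}$, so its degree $e$ is invertible in $k$. By \cite[Proposition 3.2.2]{BC22}, we have $H^2(R\ls{t_v},T[e])=0$. Thus, our class is divisible by $e$, so it is the norm of a class over the punctured formal disc at $w$. Since $T$ splits over $\widetilde{U}$ and norms commute with base change, it suffices to prove the analogous statement for line bundles on $\widetilde{X}$.

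Choose a finite map $s\colon\widetilde{X}\to\mathbb{P}^1$ with a simple zero at $w$. By \eqref{eq-gabber}, a given line bundle over $R\ls{s}$ comes from a line bundle $\cN$ over $R[s^{-1}]$. Choose a section $\sigma$ of $\cN$ that generates it on the closed $R$-fiber. Let $Z\subset\mathbb{P}^1_R$ be the complement of the open on which $s\neq0$ and $\sigma$ generates. It meets the closed fiber only at $s=0$, so it is finite over $R$. Since $R$ is Henselian, $s^{-1}(Z)=Z'\sqcup Z''$, where $Z'$ meets the closed fiber exactly at $w$. We use $\sigma$ to glue $s^*\cN$ on $\widetilde{X}_R\setminus(Z''\cup w_R)$ to the trivial bundle on $\widetilde{X}_R\setminus Z'$. This gives a line bundle on $(\widetilde{X}\setminus\{w\})_R$. The formal disc along $w_R$ avoids $Z''$, and the one along any other point of $\widetilde{X}$ avoids $Z'$, so this bundle has the required restrictions.
\end{proof}

\begin{thm}\label{thm-criterion}
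Let $G$ be a reductive $X$-group with $p\nmid\#W$, let $a\in\cA^\heartsuit(k)$ be regular semisimple away from a finite set $D$, and form $\Phi$ and $\Phi^\red$ using $J_a$ and any $\epsilon\in\cM_a(k)$. The following are equivalent.
\begin{enumerate}[label={\upshape(\roman*)}]
\item\label{C-i} The morphism $\Phi^\red$ is an isomorphism.
\item\label{C-ii} Every object of $\cM_a$ lifts \'etale locally to $\prod_{v\in D}\cM_{a,v}\times\cP_a$, that is, $\Phi$ is an isomorphism when its source is formed in the \'etale topology.
\item\label{C-iii} For every $v\in D$, the identity component of $\cP^\red_{a,v}$ is a torus.
\end{enumerate}
If $p=0$, then these conditions are also equivalent to $\Phi$ being an isomorphism of fppf stacks.
\end{thm}

\begin{proof}
We use the notation of \S\ref{pp-morphisms}. Since $J_a$ is smooth, its torsors over $R\ps{t_v}$ are trivial \'etale locally on $R$. Thus, by Lemma \ref{lem-glue}, condition \ref{C-ii} says that for every $y\in\cM_a(R)$ the restrictions of $\cE_y$ to the $R\ls{t_v}$ are trivial \'etale locally on $R$. Likewise, $\Phi$ is an isomorphism of fppf stacks if and only if they are always trivial fppf locally on $R$. The last assertion therefore follows from Theorem \ref{thm-local}~\ref{L-d}. Moreover, \ref{C-i} implies \ref{C-ii} because $\cM_D^\red\times\cP_a\to\cX$ is smooth and surjective.

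\emph{Condition \ref{C-iii} implies \ref{C-ii} and that $\Phi^\red$ is a closed immersion.} Consider the fiber of $\Phi^\red$ over the image of an $(m,\cF)\in\sQ^\red(k)$. By Lemma \ref{lem-glue}, a $k[\delta]$-point of this fiber consists of an $(m',\cF')\in\sQ^\red(k[\delta])$ and a morphism $\alpha\colon(m,\cF)\to(m',\cF')$ in $\sQ(k[\delta])$. Write the components of $g(\alpha)$ as $(1+\delta\xi_v)g_v$ with $g_v\in\cP_{a,v}(k)$. Then $(1+\delta\xi_v)g_vm_v=m'_v$ lies in $\cM_{a,v}^\red(k[\delta])$. By Lemma \ref{lem-toric} and Proposition \ref{prop-transversal}, we get $g(\alpha)\in\cP_D^\red(k[\delta])$. Hence $\alpha$ is a morphism in $\sQ^\red$, which means that our $k[\delta]$-point is constant. The closed fibers of the finite universal homeomorphism $\Phi^\red$ are thus reduced points, so $\Phi^\red$ is a surjective closed immersion. In particular, every $y\in\cM_a(R)$ lifts to $\cX$ over $R^\red$. The local restrictions of $\cE_y$ are then trivial \'etale locally on $R^\red$, and hence on $R$ by Theorem \ref{thm-local}~\ref{L-a}.

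\emph{Condition \ref{C-ii} implies \ref{C-iii} and the hypothesis of Proposition \ref{prop-obstruction} at each $v\in D$.} Let $R$ be a strict Henselization of the ring $A_a$ attached to $v$, and let $x\in\cY_a(R\ps{t_v})$ be the universal element. By Lemma \ref{lem-globalize}, the $T$-torsor $\Isom(\epsilon,x)$ over $R\ls{t_v}$ extends to a $T$-torsor $\cE$ over $U_R$ that is trivial at the other punctures. We glue $\cE*\epsilon$ to $x$ at $v$ and to $\epsilon$ at the other points of $D$, and obtain a $y\in\cM_a(R)$ with $\cE_y=\cE$. By \ref{C-ii}, the torsor $\Isom(\epsilon,x)$ over $R\ls{t_v}$ is trivial. By Theorem \ref{thm-local}~\ref{L-a}, it is therefore trivial over $A'\ls{t_v}$ for some \'etale cover $A_a\to A'$. This is the hypothesis of Proposition \ref{prop-obstruction}, and \ref{C-iii} follows by Lemma \ref{lem-toric}.

\emph{Conditions \ref{C-ii} and \ref{C-iii} imply \ref{C-i}.} Since $\Phi^\red$ is a closed immersion, it suffices to lift every $y\in\cM_a(R)$ to $\cX$ \'etale locally on $R$. We may assume that, for each $v\in D$, the restriction of $y$ to $R\ps{t_v}$ is given by a map $A_a\to R$ that factors through the cover $A'$ above. The element $g\in G(A'\ls{t_v})$ then trivializes $\cE_y$ over $R\ls{t_v}$. The resulting point of $\cM_{a,v}(R)$ is pulled back from the reduced ring $A'$, so it lies in $\cM^\red_{a,v}(R)$. By the last assertion of Lemma \ref{lem-glue}, the object $y$ comes from $\sQ^\red(R)$.
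\end{proof}

\begin{eg}
Let $G=\GL_n$, with $p=0$ or $p>n$. At a point $v$, the lattice $\fj=\cO[\gamma]$ is the completed semilocal ring of the spectral curve, and $\ft^+$ is the Jacobson radical of its normalization. The inclusion $\ft^+\subset\fj$ says that the spectral curve is seminormal above $v$. Seminormal plane curve singularities are nodes, so the conditions of Theorem \ref{thm-criterion} hold exactly when the spectral curve has at worst nodes. If it has any other singularity and $p=0$, then $\Phi$ is not an isomorphism. If instead $p>n$, then $\Phi$ is an isomorphism in the fppf topology but not in the \'etale one.
\end{eg}

\end{document}
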